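\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Structure- and Shape-Wilf Equivalence in Rooted Forests]{The Classification of Structure-Wilf and Shape-Wilf Equivalence in Rooted Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two patterns are forest-structure-Wilf equivalent if every rooted forest has as many labelings avoiding one as avoiding the other. Garg and Peng proved that $\sigma\oplus12$ and $\sigma\oplus21$ are equivalent in this sense, and also in the stronger sense of forest-shape-Wilf equivalence. We determine both relations completely for single patterns of every length: apart from complementation in the first case, there are no other equivalences. In particular, the patterns of length $k\ge3$ form exactly $k!/2-(k-2)!$ forest-structure-Wilf classes. We also show that root-heavy forest-Young diagrams admit no equivalence between distinct patterns. Finally, we give a new family of equivalences for sets of patterns, in which $\sigma\oplus312$ is matched with a set consisting of $\sigma\oplus321$ and longer patterns. The smallest case extends to forests a theorem of Atkinson, Murphy, and Ru\v{s}kuc on two stacks in series.
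\end{abstract}

\maketitle

\section{Introduction}
This paper concerns classical pattern avoidance in unordered rooted labeled forests, introduced by Anders and Archer in \cite{aa}. A labeled forest avoids a pattern if the sequence of labels on each path leading down from a root avoids it. Two sets of patterns are \emph{forest-Wilf equivalent} if they are avoided by equally many forests on $[n]$ for every $n$. They are \emph{forest-structure-Wilf equivalent} if they are avoided by equally many labelings of each individual forest. Replacing a pattern $\pi$ by its complement $\pi^c$ gives a trivial equivalence of both kinds.

For permutations, West \cite{west} showed that $\sigma\oplus12$ and $\sigma\oplus21$ are Wilf equivalent, where $\sigma\oplus\rho$ denotes $\sigma$ followed by a copy of $\rho$ with larger entries. Babson and West \cite{bw} and Backelin, West, and Xin \cite{bwx} extended this to monotone suffixes of any length, and Stankova and West \cite{sw} found a further family. These extensions rest on shape-Wilf equivalence. The problems of classifying Wilf and shape-Wilf equivalence for permutations are surveyed in \cite{vatter}.

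For forests, the equivalence of $123$ and $132$ is due to Anders and Archer \cite{aa}, and it also follows from work of Hopkins and Weiler on posets \cite{hw}. Garg and Peng defined \emph{forest-shape-Wilf equivalence}, which implies forest-structure-Wilf equivalence and is recalled in \cref{sec:shape}. They proved the following.

\begin{theorem}[{\cite[Theorems~1.2 and~1.3]{gp}}]\label{thm:gp}
For any patterns $\sigma_1,\dots,\sigma_m$, the sets $\{\sigma_1\oplus12,\dots,\sigma_m\oplus12\}$ and $\{\sigma_1\oplus21,\dots,\sigma_m\oplus21\}$ are forest-shape-Wilf equivalent, and hence forest-structure-Wilf equivalent.
\end{theorem}

Ren \cite{ren} later found more equivalences between two-element sets, and showed that the super-strong form of equivalence for consecutive patterns is always trivial. For single classical patterns, he reports a computation of Garg and Peng showing that \cref{thm:gp} accounts for every nontrivial forest-Wilf equivalence in length at most $5$. We know of no earlier classification in greater lengths. Our main result classifies forest-structure-Wilf equivalence in all lengths.

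\begin{theorem}\label{thm:structure}
Two distinct patterns $\pi$ and $\tau$ are forest-structure-Wilf equivalent if and only if $\tau=\pi^c$ or both belong to
\[\{\sigma\oplus12,\ \sigma\oplus21,\ (\sigma\oplus12)^c,\ (\sigma\oplus21)^c\}\]
for some pattern $\sigma$. Thus $\mathcal S_k$ has exactly $k!/2-(k-2)!$ forest-structure-Wilf classes for $k\ge3$.
\end{theorem}

In particular, the families of \cite{bw,bwx,sw} give no further forest-structure-Wilf equivalences. We also classify forest-shape-Wilf equivalence. Garg and Peng asked in \cite[Section~5]{gp} about equivalences for the ``root-heavy'' variant of their diagrams, and the last sentence below settles this for single patterns.

\begin{theorem}\label{thm:shape}
Two distinct patterns are forest-shape-Wilf equivalent if and only if they are $12$ and $21$, or $\sigma\oplus12$ and $\sigma\oplus21$ for some pattern $\sigma$. No two distinct patterns are root-heavy-forest-shape-Wilf equivalent.
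\end{theorem}

Once sets are allowed, a single pattern can have other partners. In \cref{sec:unbalanced} we associate to each set $\mathcal A$ of patterns an explicit set $\mathcal A^*$ containing $\sigma\oplus321$ for all $\sigma\in\mathcal A$, and we prove the following counterpart of \cref{thm:gp} for suffixes of length three.

\begin{theorem}\label{thm:unbalanced}
For every set $\mathcal A$ of patterns, $\{\sigma\oplus312:\sigma\in\mathcal A\}$ and $\mathcal A^*$ are forest-structure-Wilf equivalent. In particular, $1423$ is forest-structure-Wilf equivalent to $\{\omega_m:m\ge2\}=\{1432,361452,58361472,\dots\}$, where
\[\omega_m=(2m-3)(2m)\,(2m-5)(2m-2)\cdots3\,6\,1\,4\,(2m-1)\,2.\]
\end{theorem}

The reverses of the $\omega_m$ form the basis of the class of permutations sortable by two increasing stacks in series. Atkinson, Murphy, and Ru\v{s}kuc \cite{amr} proved that this class is equinumerous with the $1342$-avoiding permutations, and Bloom and Vatter \cite{bv} gave a second proof. As $1342$ is the inverse of $1423$, their result is the last assertion of \cref{thm:unbalanced} for paths.

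We do not classify the coarser relation of forest-Wilf equivalence; see \cref{sec:future}.

\Cref{sec:prelim} sets up a continuous model of random labelings. In \cref{sec:profiles}, we show that an equivalence couples the labels one at a time, and that this coupling is rigid. \Cref{sec:structure,sec:shape,sec:unbalanced} contain the proofs of \cref{thm:structure,thm:shape,thm:unbalanced}, respectively.

\section{Preliminaries}\label{sec:prelim}
Patterns are nonempty permutations. A \emph{word} is a finite sequence of distinct real numbers, and its \emph{pattern} is the permutation with the same relative order. An \emph{instance} of $\pi$ in a word is a subsequence with pattern $\pi$, and its \emph{endpoint} is its last entry. We write $\pi^{(j)}$ for the pattern of $\pi(1)\cdots\pi(j)$, and $\sigma\ominus\rho$ for $\sigma$ followed by a copy of $\rho$ with smaller entries. Forest-structure-Wilf equivalence is denoted by $\approx$.

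For a forest $F$, let $F^+$ be the tree obtained by placing a new root above the roots of $F$. Let $L_r$ be the path with $r$ vertices, rooted at one end, so that $L_0$ is the empty forest.

A permutation $w\in\mathcal S_m$ has $m+1$ \emph{gaps}, numbered $0,\dots,m$, with gap $i$ lying between the values $i$ and $i+1$. A \emph{gap vector} is a vector $g=(g_0,\dots,g_m)$ of nonnegative \emph{lengths} with sum $1$. The gap vectors form a simplex, whose vertices we denote by $e_0,\dots,e_m$.

\begin{definition}
A \emph{state} is a pair $x=(w,g)$ consisting of a permutation and a gap vector. We place the entry of value $i$ at height $g_0+\dots+g_{i-1}$, so that the gaps become subintervals of $[0,1]$. If $y\in(0,1)$ is not the height of an entry, then $xy$ is the state obtained by appending an entry at height $y$. A state is \emph{proper} if all its gaps have positive length.
\end{definition}

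Containment in a state always refers to $w$, even when some heights coincide. We identify proper states with words in $(0,1)$, and write $\varnothing$ for the empty word.

\begin{definition}
Let $S$ be a set of patterns, $x$ a state, and $F$ a forest. Give the vertices of $F$ independent uniform labels in $(0,1)$. Let $P^S_x(F)$ be the probability that $xy_1\cdots y_r$ avoids $S$ whenever $r\ge0$ and $y_1,\dots,y_r$ are the labels of a downward path starting at a root. The \emph{profile} of $x$ is the vector $\theta^S(x)=(P^S_x(F))_F$, indexed by the isomorphism types of forests.
\end{definition}

Thus $P^S_x(L_0)$ is the indicator that $x$ avoids $S$, and
\begin{equation}\label{eq:rec}
P^S_x(F\sqcup G)=P^S_x(F)P^S_x(G),\qquad P^S_x(F^+)=\int_0^1P^S_{xy}(F)\,dy.
\end{equation}
Conditioning on the gap in which each label falls shows that, for fixed $w$, the quantity $P^S_{(w,g)}(F)$ is a polynomial in $g$ on the whole simplex. In particular, profiles are continuous in $g$ for the product topology. Since $P^S_\varnothing(F)$ is the proportion of labelings of $F$ that avoid $S$, we have
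\[S\approx S'\quad\text{if and only if}\quad\theta^S(\varnothing)=\theta^{S'}(\varnothing).\]
Equivalent patterns have the same length, as one sees by taking $F$ to be a path.

\section{Coupling and rigidity}\label{sec:profiles}

\subsection{Coupling the labels}
The first lemma is a moment argument of the kind used by Greb\'{\i}k and Rocha \cite{gr} for tree densities in graphons. One may view it as producing a continuous version of an isomorphism of generating trees.

\begin{lemma}\label{lem:couple}
Suppose $\theta^S(x)=\theta^{S'}(x')$. Then there are uniform random variables $Y,Y'$ on $(0,1)$ such that $\theta^S(xY)=\theta^{S'}(x'Y')$ almost surely. In particular, almost every $y$ has a \emph{partner}, meaning a number $y'$ with $\theta^S(xy)=\theta^{S'}(x'y')$.
\end{lemma}

\begin{proof}
Let $U$ be uniform. By \eqref{eq:rec}, a nonconstant monomial in the coordinates of $\theta^S(xU)$ equals $P^S_{xU}(F)$ for a disjoint union $F$, and its expectation is $P^S_x(F^+)$. Hence $\theta^S(xU)$ and $\theta^{S'}(x'U)$ have the same joint moments. They take values in a countable product of copies of $[0,1]$, so by the Stone--Weierstrass theorem they have the same law. Sample a vector from this law, and then sample $Y$ and $Y'$ from their conditional laws given that vector.
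\end{proof}

\begin{lemma}\label{lem:prefix}
Let $\pi,\tau\in\mathcal S_k$, and let $x,x'$ be proper states with $\theta^\pi(x)=\theta^\tau(x')$. Then $\theta^{\pi^{(j)}}(x)=\theta^{\tau^{(j)}}(x')$ for $1\le j\le k$. In particular, $\pi\approx\tau$ implies $\pi^{(j)}\approx\tau^{(j)}$.
\end{lemma}

\begin{proof}
A proper state $x$ contains $\pi^{(j)}$ if and only if $P^\pi_x(L_{k-j})<1$. Hence $x$ contains $\pi^{(j)}$ if and only if $x'$ contains $\tau^{(j)}$, which is the claim for the coordinate $L_0$. The other coordinates follow by induction on the size of the forest, for all such pairs $x,x'$ at once, using \eqref{eq:rec} and \cref{lem:couple}.
\end{proof}

\begin{corollary}\label{cor:one}
Let $\rho,\rho'$ be patterns of the same length, at least $2$, with $\rho^{(2)}=\rho'^{(2)}$. If $y,y'\in(0,1)$ and $\theta^\rho(y)=\theta^{\rho'}(y')$, then $y=y'$.
\end{corollary}

\begin{proof}
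Apply \cref{lem:prefix} with $j=2$, noting that $P^{12}_y(L_1)=y$ and $P^{21}_y(L_1)=1-y$.
\end{proof}

We next describe what happens when one gap has all the length.

\begin{definition}
Let $\pi\in\mathcal S_k$, and let $i$ be a gap of a permutation $w$. Call $s\in[k]$ \emph{admissible} if $\{\pi(s),\dots,\pi(k)\}$ is a set of consecutive integers and some instance of $\pi^{(s-1)}$ in $w$ can be completed to an instance of $\pi$ by appending $k-s+1$ entries in gap $i$. The index $1$ is always admissible. The \emph{local pattern} of $\pi$ at $(w,i)$ is the pattern of $\pi(s)\cdots\pi(k)$ for the largest admissible $s$.
\end{definition}

\begin{lemma}\label{lem:local}
Let $\rho$ be the local pattern of $\pi$ at $(w,i)$. A word appended to $w$ inside gap $i$ includes the endpoint of an instance of $\pi$ if and only if it contains $\rho$. Consequently, if $w$ avoids $\pi$ and $x^*=(w,e_i)$, then $\theta^\pi(x^*)=\theta^\rho(\varnothing)$ and $\theta^\pi(x^*y)=\theta^\rho(y)$.
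\end{lemma}

\begin{proof}
The appended entries used by such an instance correspond to $\pi(s)\cdots\pi(k)$ for an admissible $s$, and each such suffix contains the shortest one. The converse holds by the definition of admissibility.
\end{proof}

\subsection{Rigidity of the coupling}
Throughout this subsection, $k\ge3$ and $\pi,\tau\in\mathcal S_k$ satisfy $\pi^{(k-1)}=\tau^{(k-1)}=\alpha$.

Call a gap \emph{covered} if an entry appended in it is the endpoint of an instance of $\alpha$. With the vertices of $F$ labeled at random and appended to $x$ along each path as before, let $Q_x(F)$ be the probability that no vertex of $F$ is the endpoint of an instance of $\alpha$. Put $\kappa(x)=(Q_x(F))_F$. For a fixed underlying permutation, $Q_x(F)$ is a polynomial in the lengths of the uncovered gaps alone. If $x$ avoids $\alpha$, then $\kappa(x)=\theta^\alpha(x)$.

\begin{lemma}\label{lem:kappa}
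Suppose $\theta^\pi(x)=\theta^\tau(x')$, and assume one of the following:
\begin{enumerate}
\item[(a)] $x$ and $x'$ are proper, and $x$ avoids $\alpha$;
\item[(b)] the last two entries of each of $\pi,\tau$ differ by $1$, and $x$ avoids $\pi$.
\end{enumerate}
Then $\kappa(x)=\kappa(x')$.
\end{lemma}

\begin{proof}
Case (a) follows from \cref{lem:prefix}. In case (b), the last two entries of an instance of $\pi$ are both endpoints of instances of $\alpha$. We claim that $y$ lies in an uncovered gap of $x$ if and only if $xy$ avoids $\pi$ and $P^\pi_{xy}(L_1)=P^\pi_x(L_1)$.

If the gap is uncovered, then $y$ is not one of the last two entries of any instance of $\pi$. So $xy$ avoids $\pi$, and $xyz$ contains $\pi$ exactly when $xz$ does. Now suppose that the gap is covered and $xy$ avoids $\pi$. For all $z$ in the same gap and on the appropriate side of $y$, the state $xz$ avoids $\pi$ while $xyz$ does not. Thus $P^\pi_{xy}(L_1)<P^\pi_x(L_1)$, and the claim holds.

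The same claim holds for $x'$ and $\tau$. Hence a number lies in an uncovered gap if and only if its partner does. Now $Q_x$ is multiplicative over disjoint unions, and $Q_x(F^+)$ is the integral of $Q_{xy}(F)$ over the uncovered gaps. The result follows from \cref{lem:couple} by induction on the size of the forest.
\end{proof}

\begin{definition}
Let $w$ be a permutation and $Z$ a set of its gaps. Let $\iota$ be either the identity or the map exchanging the lengths of two adjacent covered gaps outside $Z$. The triple $(w,Z,\iota)$ is a \emph{link} if
\[\theta^\pi(w,g)=\theta^\tau(w,\iota g)\]
for every gap vector $g$ that vanishes on $Z$.
\end{definition}

The next proposition is the key step. We determine the coupling exactly when one gap is very long, and then use polynomiality to reach all gap vectors.

\begin{proposition}\label{prop:propagate}
Let $(w,Z,\iota)$ be a link, and let $w^+$ be obtained from $w$ by appending an entry in an uncovered gap $i\notin Z$. Assume one of the following:
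\begin{enumerate}
\item[(a)] $Z$ is empty and $w$ avoids $\alpha$;
\item[(b)] the last two entries of each of $\pi,\tau$ differ by $1$, and $w$ avoids $\pi$.
\end{enumerate}
Then $(w^+,Z,\iota)$ is a link, where the gaps of $w$ other than $i$ are regarded as gaps of $w^+$.
\end{proposition}

\begin{proof}
Let $x^*=(w,e_i)$, and let $\rho$ be the local pattern of $\alpha$ at $(w,i)$. Since gap $i$ is uncovered, $\rho$ has length at least $2$, and \cref{lem:local} gives $\kappa(x^*y)=\theta^\rho(y)$. By \cref{cor:one}, the map $y\mapsto\kappa(x^*y)$ is injective. Choose $F$ such that the polynomial $p(y)=Q_{x^*y}(F)$ is nonconstant. Let $\Omega$ be the finite set of vectors $\kappa(v,e_h)$, where $v$ is a permutation of the same length as $w^+$ and $h$ is a gap of $v$. Choose a closed interval $J\subset(0,1)$ of positive length on which $p'(y)\ne0$ and $\kappa(x^*y)\notin\Omega$.

Write $x=(w,g)$ and $x'=(w,\iota g)$. If $g$ is close to $e_i$, then $J$ lies in gap $i$ of both states. We claim that for all $g$ sufficiently close to $e_i$,
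\begin{equation}\label{eq:exact}
y\in J\ \text{ and }\ \kappa(xy)=\kappa(x'y')\quad\Longrightarrow\quad y'=y.
\end{equation}
Suppose not, and take counterexamples $x_n,x_n',y_n,y_n'$ whose gap vectors tend to $e_i$. Passing to a subsequence, we may assume that $y_n\to y\in J$, that $y_n'\to y'\in[0,1]$, and that the underlying permutation of $x_n'y_n'$ is constant.

If $y'\in\{0,1\}$, then the gap vector of $x_n'y_n'$ tends to a vertex of the simplex. By continuity $\kappa(x^*y)\in\Omega$, which is false. So $y'\in(0,1)$ and $\kappa(x^*y)=\kappa(x^*y')$, whence $y'=y$. For large $n$, the number $y_n'$ therefore lies in gap $i$. Since $\iota$ changes only the lengths of two adjacent covered gaps, we have $\kappa(x_n'y_n')=\kappa(x_ny_n')$. Thus the polynomial $t\mapsto Q_{x_nt}(F)$, defined by its values on gap $i$, takes the same value at the distinct points $y_n$ and $y_n'$. These polynomials have bounded degree and converge to $p$, so Rolle's theorem gives $p'(y)=0$. This contradiction proves \eqref{eq:exact}.

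Now let $g$ be close to $e_i$, zero on $Z$, and positive elsewhere. By \cref{lem:couple}, almost every $y\in J$ has a partner $y'$. The state $xy$ satisfies the hypothesis of \cref{lem:kappa} corresponding to (a) or (b), so $\kappa(xy)=\kappa(x'y')$. Hence $y'=y$, that is, $\theta^\pi(xy)=\theta^\tau(x'y)$. The gap vectors of these states $xy$ are dense in a nonempty open subset of the face of the simplex of $w^+$ defined by $Z$. The coordinates of both profiles are polynomials, so they agree on the whole face.
\end{proof}

Starting from the empty permutation and applying case (a) repeatedly, we obtain the following.

\begin{corollary}\label{cor:rigid}
If $\pi\approx\tau$, then $\theta^\pi(x)=\theta^\tau(x)$ for every state $x$ that avoids $\alpha$.
\end{corollary}

\section{Forest-structure-Wilf equivalences}\label{sec:structure}
To prove \cref{thm:structure}, we examine the first position at which two equivalent patterns differ. We show that the difference is an exchange of two consecutive values, that these are the two largest or the two smallest values so far, and that no entry can follow them.

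\subsection{The first difference}

\begin{proposition}\label{prop:last}
Let $k\ge3$, and let $\pi,\tau\in\mathcal S_k$ be distinct patterns with $\pi\approx\tau$ and $\pi^{(k-1)}=\tau^{(k-1)}$. Then the last two entries of $\pi$ differ by $1$, and $\tau$ is obtained by exchanging them.
\end{proposition}

\begin{proof}
Let $\sigma=\pi^{(k-2)}$ and $x=(\sigma,g)$. Suppose $\pi(k-1)$ lies in gap $i$ of $\sigma$ and $\pi(k)$ lies in gap $h$. Then $1-P^\pi_x(L_2)$ equals $g_ig_h$ if $h\ne i$, and $g_i^2/2$ if $h=i$. The index $i$ is the same for $\tau$, and \cref{cor:rigid} shows that $h$ is the same as well. If $h\ne i$, these data determine the pattern. So $h=i$, which is the assertion.
\end{proof}

\begin{proposition}\label{prop:middle}
Suppose $\pi\in\mathcal S_k$ ends with $a,a+1$, where $1<a<k-1$, and let $\tau$ be obtained by exchanging these two entries. Then $\pi\not\approx\tau$.
\end{proposition}

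\begin{proof}
Put $n=k-2$, $\sigma=\pi^{(n)}$, and $\alpha=\pi^{(n+1)}=\tau^{(n+1)}$. In an instance of $\sigma$, call the $a-1$ smallest entries \emph{lower} and the others \emph{upper}. Both kinds occur. The \emph{window} of the instance is the open interval between its largest lower entry and its smallest upper entry. An instance of $\alpha$ is an instance of $\sigma$ followed by an entry in its window. An instance of $\pi$ (resp.\ $\tau$) is an instance of $\sigma$ followed by an increasing (resp.\ decreasing) pair in its window. After complementing both patterns and exchanging their names if necessary, we may assume that the first entry of $\sigma$ is upper.

Let $c=c_1\cdots c_n$ be a word with pattern $\sigma$ and window $(\ell,u)$, say with $\ell=c_p$. Let $d$ be another word with pattern $\sigma$, whose window $(\ell',u')$ contains $\ell$. Choose $d$ so close to $\ell$ that $H=[\min d,\max d]$ contains no other entry of $c$. The concatenation $dc$ has the following property:
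\begin{equation}\label{eq:star}
\text{every instance of $\sigma$ in $dc$ other than $c$ has its window inside $H$.}
\end{equation}
Indeed, no window has a point below $H$, because only $a-2$ entries lie below $H$. If a window has a point above $H$, then the first entry of the instance is upper and so lies above $H$. That entry belongs to $c$, and the instance must be $c$ itself.

It follows that $\ell$ is the only endpoint of an instance of $\alpha$ in $dc$: the entries of $d$ come too early, and the other entries of $c$ lie outside $H$. In particular, $dc$ avoids $\pi$.

Assume that $\pi\approx\tau$. Let $w_j$ be the pattern of $dc_1\cdots c_j$, and name its gaps by the corresponding intervals. Then $w_{p-1}$ avoids $\alpha$, and by \eqref{eq:star} all its covered gaps lie in $H$. One of them is $I=(\ell',u')$. Let $Z$ consist of the other gaps in $H$.

Consider a state $x=(w_{p-1},g)$ with $g$ zero on $Z$ and positive elsewhere, and suppose that $I$ occupies the heights $(s,t)$. By \cref{cor:rigid}, we have $\theta^\pi(x)=\theta^\tau(x)$. As $I$ is the only covered gap of positive length,
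\[1-P^\pi_{xy}(L_1)=(t-y)\mathbf 1_{s<y<t},\qquad 1-P^\tau_{xy'}(L_1)=(y'-s)\mathbf 1_{s<y'<t}.\]
So the only possible partner of $y\in(s,t)$ is $s+t-y$. By \cref{lem:couple} and continuity, $(w_p,Z,\iota)$ is a link, where $\iota$ exchanges the lengths of
\[A=(\ell',\ell)\qquad\text{and}\qquad B=(\ell,u').\]
Each of $c_{p+1},\dots,c_n$ is appended in an uncovered gap outside $H$. By case (b) of \cref{prop:propagate}, the triple $(w_n,Z,\iota)$ is a link.

Let $C$ be the gap $(\max d,u)$ of $w_n$. Let $x$ be the state on $w_n$ in which $A$ and $C$ have length $1/2$, and let $x'$ be the state in which $B$ and $C$ have length $1/2$. The link gives $P^\pi_x(L_2)=P^\tau_{x'}(L_2)$. Both $B$ and $C$ lie in the window of $c$, so every decreasing pair completes an instance of $\tau$. Hence $P^\tau_{x'}(L_2)\le1/2$.

On the other hand, suppose that $y,z\in A\cup C$ and that $dcyz$ contains $\pi$. The last two entries of an instance are endpoints of instances of $\alpha$, so they are among $\ell,y,z$. Its first $n$ entries lie in $dc$. Unless the last two entries are $y<z$ in a single gap, the window of the first $n$ entries contains both $\ell$ and a point of $C$. This is impossible by \eqref{eq:star}, since the window of $c$ does not contain $\ell$. The probability that $y<z$ lie in a single gap is $1/4$. Hence $P^\pi_x(L_2)\ge3/4$, a contradiction.
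\end{proof}

\subsection{Entries after the first difference}

\begin{proposition}\label{prop:extend}
Let $\sigma\in\mathcal S_{k-3}$ with $k\ge4$. If $\pi,\tau\in\mathcal S_k$ satisfy $\pi^{(k-1)}=\sigma\oplus12$ and $\tau^{(k-1)}=\sigma\oplus21$, then $\pi\not\approx\tau$.
\end{proposition}

\begin{proof}
Assume that $\pi\approx\tau$, and put $\beta=\sigma\oplus1$. Call words $x,x'$ in $(0,1)$ of equal length \emph{matched} if $\theta^\pi(x_1\cdots x_j)=\theta^\tau(x'_1\cdots x'_j)$ for all $j$. By \cref{lem:couple}, a matched pair can be extended so that the new entry on a chosen side lies in a chosen open interval. Thus any word on either side can be perturbed arbitrarily slightly so that it has a match.

Suppose $xy$ and $x'y'$ are matched, where $xy$ has pattern $\beta$, and let $t=\max x$. By \cref{lem:prefix}, the word $x'y'$ has pattern $\beta$, and
\[t=P^\beta_x(L_1)=P^\beta_{x'}(L_1)=\max x'.\]
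The same lemma gives $P^{\sigma\oplus12}_{xy}(L_1)=P^{\sigma\oplus21}_{x'y'}(L_1)$, which says that
\begin{equation}\label{eq:reflect}
1-y=y'-t.
\end{equation}
Let $\rho$ and $\rho'$ be the local patterns of $\pi$ and $\tau$ at the top gap of $\sigma$. Letting $t\to0$ and $y\to1/4$ and using \cref{lem:local}, we find
\[\theta^\rho(\varnothing)=\theta^{\rho'}(\varnothing),\qquad\theta^\rho(1/4)=\theta^{\rho'}(3/4).\]
So $\rho$ and $\rho'$ have the same length, and they come from the same admissible index $s\le k-2$. If $s<k-2$, then $\rho^{(2)}=\rho'^{(2)}$, since $\pi^{(k-2)}=\tau^{(k-2)}$. This contradicts \cref{cor:one}. Hence $s=k-2$, so that $\pi=\sigma\oplus\rho$ and $\tau=\sigma\oplus\rho'$ with
\[\rho\in\{123,132,231\},\qquad\rho'\in\{321,312,213\}.\]
Now $1-P^\rho_{1/4}(L_2)$ equals $9/32$, $9/32$, $3/16$ for the three choices of $\rho$, in order, and the same holds for $1-P^{\rho'}_{3/4}(L_2)$. This leaves two cases.

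In both cases we use a word $v$ with pattern $\beta\ominus\beta$. Let $t_i<y_i$ be the two largest entries of its $i$th half, and put $a_i=y_i-t_i$. We choose $v$ so that $a_1\ne a_2$. As $\beta$ ends with its largest entry, its only instances in $v$ are the two halves. In particular, $v$ avoids $\sigma\oplus12$ and $\sigma\oplus21$.

\smallskip\noindent\textbf{Case 1}: $\rho\in\{123,132\}$ and $\rho'\in\{321,312\}$. Choose $v$ and $x$ so that $x,v$ are matched. By \cref{lem:prefix}, the word $x$ contains $\beta$ and avoids $\sigma\oplus12$. Let $r$ be the smallest endpoint of an instance of $\beta$ in $x$. Then
\[1-r=1-P^{\sigma\oplus12}_x(L_1)=1-P^{\sigma\oplus21}_v(L_1)=a_1+a_2.\]
Two further entries complete $\pi$ exactly when both exceed $r$ and they are correctly ordered. They complete $\tau$ after $v$ exactly when both lie in the same interval $(t_i,y_i)$ and are correctly ordered. Therefore
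\[1-P^\pi_x(L_2)=\frac{(a_1+a_2)^2}2\ne\frac{a_1^2+a_2^2}2=1-P^\tau_v(L_2),\]
a contradiction.

\smallskip\noindent\textbf{Case 2}: $\rho=231$ and $\rho'=213$. Choose $v$ and $x'$ so that $v,x'$ are matched. The word $vyz$ contains $\pi$ if and only if $y>y_i$ and $t_i<z<y_i$ for some $i$. Since $y_2<y_1$, we have
\[1-P^\pi_{vy}(L_1)\in\{0,\ a_2,\ a_1+a_2\}\quad\text{for all }y.\]
By \eqref{eq:reflect}, the first half of $x'$ is an instance of $\beta$ whose two largest entries are $t_1$ and $b=1-a_1$. As $x'$ avoids $\sigma\oplus21$, none of its entries lies in $(t_1,b)$. Let $y'\in(t_1,b)$. If $z>b$, then $x'y'z$ contains $\tau$. Conversely, any instance of $\tau$ in $x'y'z$ ends with $y',z$, and its third entry from the end is an entry of $x'$ between $y'$ and $z$. This forces $z>b$. Hence $1-P^\tau_{x'y'}(L_1)=a_1$ for all $y'\in(t_1,b)$. None of these $y'$ has a partner, contrary to \cref{lem:couple}.
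\end{proof}

We can now assemble the classification.

\begin{proof}[Proof of \cref{thm:structure}]
The listed pairs are equivalent by \cref{thm:gp} and complementation. Conversely, suppose $\pi\approx\tau$ and $\tau\notin\{\pi,\pi^c\}$. The two patterns have a common length $k\ge3$. Replacing $\tau$ by $\tau^c$ if necessary, assume $\pi^{(2)}=\tau^{(2)}$. Let $j\ge3$ be the least index with $\pi^{(j)}\ne\tau^{(j)}$. By \cref{lem:prefix}, we have $\pi^{(j)}\approx\tau^{(j)}$.

By \cref{prop:last,prop:middle}, these two patterns differ by an exchange of their last two entries, which are either the two largest or the two smallest. After complementing both and exchanging their names if necessary, we have $\pi^{(j)}=\sigma\oplus12$ and $\tau^{(j)}=\sigma\oplus21$. If $j<k$, then $\pi^{(j+1)}\approx\tau^{(j+1)}$ by \cref{lem:prefix}, contradicting \cref{prop:extend}. Thus $j=k$, as required.

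For $k\ge3$, there are $k!/2$ complementary pairs in $\mathcal S_k$. Each $\sigma\in\mathcal S_{k-2}$ merges two of them, and the resulting classes of size four are disjoint. This gives the stated count.
\end{proof}

\section{Forest-shape-Wilf equivalences}\label{sec:shape}
We restate the definitions of \cite[Section~5]{gp} in terms of column lengths. A \emph{forest-Young diagram} on an $n$-vertex forest assigns a positive integer $h(v)$ to each vertex, weakly increasing from ancestors to descendants. In the \emph{root-heavy} variant, $h$ is weakly decreasing instead. If $\max h=n$, a \emph{transversal} is a bijection $r$ from the vertices to $[n]$ with $r(v)\le h(v)$ for all $v$; otherwise there are no transversals.

A transversal \emph{contains} $\pi\in\mathcal S_k$ if there are vertices $v_1,\dots,v_k$, each a strict ancestor of the next, such that $-r(v_1),\dots,-r(v_k)$ has pattern $\pi$ and $r(v_i)\le h(v_j)$ for all $i,j$. Two patterns are \emph{(root-heavy-)forest-shape-Wilf equivalent} if every diagram of the corresponding kind has equally many transversals avoiding each.

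We use two results of Garg and Peng \cite[Propositions~5.9 and~5.15]{gp}. First, $12$ and $21$ are forest-shape-Wilf equivalent. Second, if $\pi$ and $\tau$ are forest-shape-Wilf equivalent, then so are $1\oplus\pi$ and $1\oplus\tau$. The following root-heavy analogue adapts the reduction in \cite{bw,bwx}.

\begin{lemma}\label{lem:root}
If $\pi$ and $\tau$ are root-heavy-forest-shape-Wilf equivalent, then $\pi\ominus1\approx\tau\ominus1$.
\end{lemma}

\begin{proof}
Fix a forest. In a labeling, call a vertex \emph{low} if its label is smaller than those of all its strict descendants. Group the labelings according to the set of low vertices and their labels, and fix one nonempty group. For a vertex $v$ that is not low, let $m(v)$ be the least label of a low descendant of $v$. The group consists exactly of the ways to assign the remaining labels to the remaining vertices so that each $v$ receives a label greater than $m(v)$.

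Give the remaining vertices their inherited ancestor relation, and number the remaining labels in decreasing order. Let $h(v)$ be the number of remaining labels greater than $m(v)$. This defines a root-heavy diagram whose transversals are the labelings in the group. Such a labeling contains $\pi\ominus1$ if and only if it has an instance $v_1,\dots,v_k$ of $\pi$, on vertices that are not low, with all labels greater than $m(v_k)$. This says precisely that the transversal contains $\pi$. The same holds for $\tau$, and summing over the groups finishes the proof.
\end{proof}

\begin{proof}[Proof of \cref{thm:shape}]
The listed pairs are forest-shape-Wilf equivalent by \cite{gp}. Conversely, suppose that distinct patterns $\pi,\tau$ are forest-shape-Wilf equivalent. Then $1\oplus\pi\approx1\oplus\tau$, and these two patterns are distinct and both begin with $1$. By \cref{thm:structure}, they must be $\sigma'\oplus12$ and $\sigma'\oplus21$ for some $\sigma'$. Deleting the first entry gives the first assertion.

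In each class described by \cref{thm:structure}, at most one pattern ends with $1$. So $\pi\ominus1\approx\tau\ominus1$ implies $\pi=\tau$, and the second assertion follows from \cref{lem:root}.
\end{proof}

\section{Unbalanced equivalences}\label{sec:unbalanced}
The proof of \cref{prop:middle} exploited two overlapping windows that merge for one pattern and remain separate for the other. For $\sigma\oplus312$ and $\sigma\oplus321$, we can remove this discrepancy by forbidding more patterns.

Fix a set $\mathcal A$ of patterns. The \emph{threshold} $t(x)$ of a word $x$ is the least possible largest entry of an instance in $x$ of a member of $\mathcal A$, or $\infty$ if there is no instance. Put $t_j=t(x_1\cdots x_{j-1})$. As in \cite{gp}, call $x_j$ \emph{special} if $x_j>t_j$. A special entry exceeds $t(x)$, so $t(x)$ is determined by the subword of nonspecial entries.

\begin{definition}
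For each special entry $x_j$, let $V_j=(t_j,x_j)$ and $W_j=(t_j,r_j)$, where recursively
\[r_j=\max\bigl(\{x_j\}\cup\{r_i: i<j,\ x_i\text{ is special},\ x_j\in W_i\}\bigr).\]
Let $\mathcal A^*$ be the set of permutations $x$ in which some $W_j$ contains a decreasing pair of entries that both follow $x_j$.
\end{definition}

Inserting entries into a word keeps its special entries special and, by induction, can only enlarge their intervals $W_j$. Thus a word avoids $\mathcal A^*$ if and only if its pattern is not in $\mathcal A^*$. Also, a word contains a member of $\{\sigma\oplus312:\sigma\in\mathcal A\}$ if and only if some $V_j$ contains an increasing pair of entries that both follow $x_j$.

\begin{lemma}\label{lem:basis}
For $\mathcal A=\{1\}$, a word avoids $\mathcal A^*$ if and only if it avoids $\omega_m$ for all $m\ge2$.
\end{lemma}

\begin{proof}
Unwinding the recursion shows that a word contains a member of $\mathcal A^*$ exactly when it has a subsequence $b_1\cdots b_s\,y\,z$, with $s\ge1$, of the following kind. Writing $a_i$ for the least entry preceding $b_i$, we require that each $b_i$ is special, that $a_i<b_{i+1}<b_1$ for $i<s$, and that $a_s<z<y<b_1$. Each $\omega_m$ has such a subsequence, formed by its entries $2m,2m-2,\dots,4,2m-1,2$.

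Conversely, take such a subsequence with $s$ minimal. If $s=1$, then $a_1b_1yz$ is an instance of $\omega_2$. Let $s\ge2$. Since $b_s$ cannot be omitted, $z<a_{s-1}$. Since $b_{i+1}$ cannot be omitted for $1\le i\le s-2$, we have $b_{i+2}<a_i$. In particular $b_2>b_3>\dots>b_s$. Since $b_1$ cannot be omitted, $y>b_2$. Therefore
\[a_s<z<a_{s-1}<b_s<a_{s-2}<b_{s-1}<\dots<a_1<b_2<y<b_1.\]
The $a_i$ are distinct, so $a_{i+1}$ occurs between $b_i$ and $b_{i+1}$. Hence $a_1b_1\cdots a_sb_s\,y\,z$ is an instance of $\omega_{s+1}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:unbalanced}]
Let $S$ be either $S_1=\{\sigma\oplus312:\sigma\in\mathcal A\}$ or $S_2=\mathcal A^*$. By the \emph{windows} of a word we mean the intervals $V_j$ in the first case and $W_j$ in the second. For a word $x$ in $(0,1)$ avoiding $S$, let $E(x)$ be the set of $y\in(0,1)$ such that $y>t(x)$ and $xy$ avoids $S$. We ignore the finitely many points that are entries of $x$.

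By induction on the length of $x$, we partition $E(x)$ into \emph{pieces} $E_1<\dots<E_s$, some of them \emph{marked}, with two properties:
\begin{itemize}
\item the intersection of any window with $E(x)$ is empty or lies in one marked piece;
\item each marked piece is the intersection of $E(x)$ with some window.
\end{itemize}
The empty word has no pieces. If $xy$ avoids $S$, there are three possibilities.

\smallskip\noindent\textbf{Case 1}: $y<t(x)$. All windows lie above $t(x)$, and $y$ is not special. So the windows and the old pieces are unchanged. The points of $(0,1)$ between $t(xy)$ and $t(x)$, if any, form a new lowest piece, which is unmarked.

\smallskip\noindent\textbf{Case 2}: $y$ lies in an unmarked piece $E_h$. Then $y$ lies in no window, so no point of $E(x)$ is lost. For both choices of $S$, the new window is $(t(x),y)$. We merge $E_1,\dots,E_{h-1}$ and the part of $E_h$ below $y$ into one marked piece. The rest of $E_h$ remains an unmarked piece.

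\smallskip\noindent\textbf{Case 3}: $y$ lies in a marked piece $E_h$. The points of $E(x)$ sharing a window with $y$ are exactly those of $E_h$. For $S_1$, the part of $E_h$ above $y$ is lost, and the new window is $(t(x),y)$. For $S_2$, the part of $E_h$ below $y$ is lost, and the new window is $(t(x),r)$, where $r$ is the largest right endpoint of a window containing $y$. By the two properties, $r$ separates $E_h$ from the higher pieces. In either case the new window meets $E(xy)$ in the union of $E_1,\dots,E_{h-1}$ and the surviving part of $E_h$. We make this union one marked piece.

\smallskip
Both properties are preserved in all three cases. Define the \emph{summary} of $x$ to be its subword of nonspecial entries, together with the ordered list of the measures and marks of its pieces. Let $Y$ be uniform. The summary of $x$ determines the probability of each case and of each piece $E_h$. It also determines the conditional law of the summary of $xY$, by the same rule for $S_1$ and $S_2$. This is clear in Cases 1 and 2. In Case 3, the measure of the surviving part of $E_h$ is uniform between $0$ and the measure of $E_h$ for both sets.

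By \eqref{eq:rec} and induction on the size of $F$, the quantity $P^S_x(F)$ is therefore a function of $F$ and the summary of $x$, and it is the same function for $S_1$ and $S_2$. Taking $x=\varnothing$ gives $S_1\approx S_2$. The last assertion follows from \cref{lem:basis}.
\end{proof}

Write $f_n(\pi)$ for the number of forests on $[n]$ avoiding $\pi$.

\begin{corollary}
For every pattern $\sigma$, we have $f_n(\sigma\oplus312)\le f_n(\sigma\oplus321)$ for all $n$, with strict inequality for some $n$. In particular, these two patterns are not forest-Wilf equivalent.
\end{corollary}

\begin{proof}
Since $\sigma\oplus321\in\{\sigma\}^*$, \cref{thm:unbalanced} gives the corresponding inequality for the labelings of each forest. By \cref{thm:structure}, it is strict for some forest. Now sum over the isomorphism types of $n$-vertex forests, dividing each term by the number of automorphisms.
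\end{proof}

\section{Future work}\label{sec:future}
Our classification uses the number of avoiding labelings of each forest separately. We have not been able to recover this information from the totals $f_n(\pi)$, so the following statement remains unproved.

\begin{conjecture}
Two patterns are forest-Wilf equivalent only if they are forest-structure-Wilf equivalent.
\end{conjecture}

This is the single-pattern case of a conjecture suggested in \cite[Section~7]{gp}. Together with \cref{thm:structure}, it would classify forest-Wilf equivalence for single patterns. \Cref{thm:unbalanced} also raises the following question.

\begin{question}
Which patterns are forest-structure-Wilf equivalent to a set of patterns whose avoidance is not the avoidance of a single pattern?
\end{question}

\end{document}
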